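\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\real}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\Dm}{\textup{(D\textsuperscript{--})}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{Almost dominated representations and relative hyperbolicity}
\author{Claude}
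\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if a finitely-generated group has a linear representation whose first singular value gap grows exponentially in the cusped word-length, and the peripheral subgroups are virtually solvable, then the group is hyperbolic relative to virtually nilpotent subgroups. This removes the transversality, unique limits and malnormality assumptions, and the other auxiliary hypotheses, from Zhu's relative hyperbolicity theorem for relatively dominated representations. The result applies to representations which have no transverse limit maps.
\end{abstract}

\maketitle

\section{Introduction}

A finitely-generated subgroup of a rank-one Lie group whose orbit maps are quasi-isometric embeddings is convex cocompact, and in particular word-hyperbolic. Kapovich--Leeb--Porti \cite{KLP} found a higher-rank counterpart, later reproved by Bochi--Potrie--Sambarino \cite{BPS}. Write $\sigma_1(g)\geq\dots\geq\sigma_d(g)$ for the singular values of $g\in\GL(d,\real)$. If $\rho:\Gamma\to\GL(d,\real)$ is a representation of a finitely-generated group and $\frac{\sigma_1}{\sigma_2}(\rho(\gamma))$ grows exponentially in the word-length $|\gamma|$, then $\Gamma$ is word-hyperbolic and $\rho$ is Anosov.

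Allowing cusps in rank one leads to geometrically finite groups, which are relatively hyperbolic. Higher-rank analogues were proposed by Kapovich--Leeb \cite{KL} and by Zhu \cite{Zhu}. Zhu starts from a finite collection $\Pc$ of infinite finitely-generated subgroups of $\Gamma$, and from the length $|\gamma|_c$ measured in the associated cusped space (see \S\ref{sec:cusped}). Borrowing his terminology, we call $\rho$ {\bf almost dominated relative to $\Pc$} if there are constants $C,\mu>0$ such that
\begin{equation}
\frac{\sigma_1}{\sigma_2}(\rho(\gamma))\geq Ce^{\mu|\gamma|_c}\qquad\text{for all }\gamma\in\Gamma. \tag*{\Dm}
\end{equation}

The main theorem of \cite{Zhu} (Theorem 6.1 there) deduces that $\Gamma$ is hyperbolic relative to $\Pc$ from \Dm\ and a list of further assumptions. The group is torsion-free and has non-peripheral elements. The pair $(\Gamma,\Pc)$ is assumed to have three of the properties of a relatively hyperbolic pair: malnormality, non-distortion of non-peripheral elements, and a local-to-global property for geodesics. Finally, the images of the peripheral subgroups satisfy four conditions, called upper domination, unique limits, quadratic gaps, and uniform transversality.

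The quadratic gaps condition was dropped in \cite{Zhu2}. The theory has since been developed by Zhu--Zimmer \cite{ZZ}, Weisman \cite{Wei} and Wang \cite{Wang}, among others, with relative hyperbolicity as a standing assumption. To our knowledge, all previous deductions of relative hyperbolicity from \Dm\ assume some form of transversality. We prove that the inequality suffices by itself.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $\Gamma$ be a finitely-generated group and $\Pc$ a finite collection of infinite, finitely-generated, virtually solvable subgroups. If some representation of $\Gamma$ satisfies \Dm, then $\Gamma$ is hyperbolic relative to virtually nilpotent subgroups, namely the maximal virtually solvable subgroups containing the members of $\Pc$, taken up to conjugacy.

Moreover, $\Gamma$ is hyperbolic relative to $\Pc$ itself if and only if $\Pc$ is almost malnormal.
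\end{thm}

Either one of Zhu's first two peripheral conditions forces virtual solvability. So Theorem \ref{thm:intro} contains his theorem, in the following stronger form.

\begin{cor}\label{cor:zhu}
Let $\Pc$ be any finite collection of infinite finitely-generated subgroups of a finitely-generated group $\Gamma$, and let $\rho$ satisfy \Dm. Suppose that each $P\in\Pc$ satisfies at least one of the following:
\begin{itemize}
\item (upper domination) there are $C_1,\mu_1>0$ with $\sigma_1(\rho(\eta))\leq C_1e^{\mu_1|\eta|_c}$ for all $\eta\in P$;
\item (unique limits) the longest axis of the image of the unit sphere under $\rho(\eta)$ converges as $\eta\to\infty$ in $P$.
\end{itemize}
Then the conclusions of Theorem \ref{thm:intro} hold.
\end{cor}

Since we need neither malnormality nor parabolicity of the peripheral images, we may also take $\Pc$ to consist of the cyclic groups on the generators. This gives a statement in which no peripheral structure is prescribed.

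\begin{cor}\label{cor:log}
Let $\Gamma$ be generated by a finite set $S$, and let $\rho:\Gamma\to\GL(d,\real)$ be a representation. Suppose there is a constant $C$ such that every $\gamma\in\Gamma$ can be written as $s_1^{n_1}\cdots s_k^{n_k}$, with $s_i\in S$ and
\[ \sum_{i=1}^k\log(1+|n_i|)\leq C\log\frac{\sigma_1}{\sigma_2}(\rho(\gamma))+C. \]
Then $\Gamma$ is hyperbolic relative to virtually nilpotent subgroups. In particular it is finitely presented.
\end{cor}

We make no claim about peripheral subgroups which are not virtually solvable. An Anosov representation satisfies \Dm\ for every $\Pc$, so that case includes the rather different problem of whether finitely-generated almost malnormal subgroups of Anosov groups are quasiconvex.

The proofs in \cite{BPS} and \cite{Zhu} use transversality to exhibit a convergence action on the limit set. That route is closed to us, since transversality can fail under the hypotheses of Theorem \ref{thm:intro} (Example \ref{eg:affine}). Instead we show that the cusped space has no long bi-Lipschitz cycles, and apply a criterion of Hume--Mackay \cite{HM}. The cross-ratios of $\log\frac{\sigma_1}{\sigma_d}$ assign a vector in $\ell^p(\Gamma)$ to each piece of a cycle, and these vectors sum to zero. The vector of a deep excursion into a horoball is large, and is almost invariant under an element stabilizing that horoball. The key technical input, Proposition \ref{prop:avg}, implies that almost invariant vectors for different horoballs cannot cancel.

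The use of second differences of a metric to build $\ell^p$ cocycles is familiar for groups already known to be hyperbolic; see \cite{Nica}, and compare \cite{Yu}. In \S\ref{sec:avg} we borrow the device of conjugating a pair of matrices to nearly minimal norm from work on the uniform Tits alternative \cite{EMO,BG}, and an argument with invariant measures in the style of Furstenberg \cite{Fur}.

In \S\ref{sec:cusped} we recall what we need about cusped spaces. We identify the peripheral structure in \S\ref{sec:solv}, prove the averaging estimate in \S\ref{sec:avg}, and introduce the cross-ratios in \S\ref{sec:cross}. The theorem and its corollaries are proved in \S\ref{sec:main}, and \S\ref{sec:eg} contains the example.

\section{Cusped spaces}\label{sec:cusped}

Let $\Pc$ be a finite collection of infinite finitely-generated subgroups of a finitely-generated group $\Gamma$. It is {\bf almost malnormal} if, for $P,P'\in\Pc$ and $\gamma\in\Gamma$, the group $\gamma P\gamma^{-1}\cap P'$ is infinite only when $P=P'$ and $\gamma\in P$.

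Fix a finite symmetric generating set $S$ such that $S\cap P$ generates $P$ for each $P\in\Pc$. A {\bf peripheral coset} is a coset $H=gP$ with $P\in\Pc$. It carries the word metric $d_H$ given by $S\cap P$.

\begin{defn}[\cite{GM}]
The {\bf horoball} over $H$ is the graph with vertex set $H\times\ints_{\geq0}$ in which $(x,h)$ is joined to $(x,h+1)$, and also to $(y,h)$ whenever $0<d_H(x,y)\leq2^h$. We call $h$ the {\bf depth}. The {\bf cusped space} $X$ is obtained from the Cayley graph by attaching the horoball over each peripheral coset along its depth zero subgraph.
\end{defn}

We write $d_c$ for the metric on $X$, and $|\gamma|_c=d_c(\id,\gamma)$. The group $\Gamma$ is {\bf hyperbolic relative to $\Pc$} if $X$ is Gromov-hyperbolic. This agrees with the other standard definitions \cite{GM,Hru}, and implies that $\Pc$ is almost malnormal \cite{Osin}. A single horoball is always hyperbolic in its own path metric (\cite{GM}, Theorem 3.8).

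Travelling vertically, then along one horizontal edge, then vertically again, gives
\begin{equation}\label{eq:horo}
d_c((x,h),(y,h))\leq 2\log_2\bigl(1+2^{-h}d_H(x,y)\bigr)+3\qquad(x,y\in H).
\end{equation}
An {\bf excursion} is a path in a horoball whose endpoints have depth zero and whose interior has positive depth. Any edge path in $X$ between points of $\Gamma$ is a concatenation of Cayley edges and excursions. The endpoints of an excursion of length $n$ and maximal depth $h$ are at $d_H$-distance at most $(n-2h)2^h\leq2^n$. Hence
\begin{equation}\label{eq:exp}
|\gamma|\leq2^{|\gamma|_c}\qquad(\gamma\in\Gamma).
\end{equation}

\begin{lem}\label{lem:cusped}
\begin{enumerate}[(a)]
\item If the members of $\Pc$ are virtually nilpotent, there is $\beta>0$ such that $\#\{\gamma:|\gamma|_c\leq r\}\leq e^{\beta r}$ for all $r\geq0$.
\item Let $\Pc'$ be a second collection, with its own generating set, such that each member of $\Pc$ is conjugate into a member of $\Pc'$. Then \Dm\ for $\Pc$ implies \Dm\ for $\Pc'$.
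\end{enumerate}
\end{lem}
\begin{proof}
(a) By polynomial growth there is a constant $B$ such that the Cayley edges and excursions of length $n$ from a given point have at most $B^n$ endpoints. So at most $(2B)^r$ elements have cusped length exactly $r$.

(b) By \eqref{eq:horo}, the endpoints of an excursion of length $n$ for $\Pc$ are at distance $O(n)$ in the cusped space for $\Pc'$. So the new cusped length is at most a constant times the old one.
\end{proof}

A cycle $\Cc$ in a graph is {\bf 18-bi-Lipschitz} if distances measured along $\Cc$ are at most $18$ times the distances in the graph. We will use the following criterion.

\begin{thm}[\cite{HM}, Proposition 5.1]\label{thm:HM}
A connected graph is hyperbolic if and only if its 18-bi-Lipschitz cycles have bounded length.
\end{thm}

\section{Solvable subgroups}\label{sec:solv}

From now on $\rho$ satisfies \Dm. Multiplying by $|\det\rho|^{-1/d}$, we assume that $|\det\rho|=1$. Balls in $X$ are finite, so $\rho$ has finite kernel and $\Delta:=\rho(\Gamma)$ is discrete.

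Call a set of matrices of determinant $\pm1$ {\bf divergent} if $\frac{\sigma_1}{\sigma_2}(g_n)\to\infty$ for every sequence $(g_n)$ in it with $\|g_n\|\to\infty$. Equivalently, all limits of $g_n/\|g_n\|$ along such sequences have rank one. The group $\Delta$ is divergent, and so is $K\Delta$ for any compact set $K$ of matrices of determinant $\pm1$.

A matrix is {\bf weakly unipotent} if all its eigenvalues have modulus one, and a group is weakly unipotent if all its elements are. We use four known facts.
\begin{enumerate}[(F1)]
\item Discrete weakly unipotent subgroups of $\GL(d,\real)$ are virtually nilpotent (\cite{KL}, \S5; see also \cite{ZZ}, \S8).
\item Discrete subgroups of connected solvable Lie groups are finitely generated (\cite{Rag}, Chapter III).
\item A finitely-generated subgroup of $\GL(d,\real)$ has a normal subgroup of finite index which is {\bf neat}: the eigenvalues of each of its elements generate a torsion-free group (\cite{Rag}, Theorem 6.11).
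\item (Zassenhaus) There is an open neighborhood $\mathcal O$ of the identity in $\GL(d,\real)$ such that every discrete group generated by elements of $\mathcal O$ is nilpotent (\cite{Rag}, Theorem 8.16).
\end{enumerate}

\begin{lem}\label{lem:loxo}
Suppose $a\in\Delta$ is not weakly unipotent. Then
\begin{enumerate}[(i)]
\item $\langle a\rangle$ has finite index in the centralizer of $a$ in $\Delta$;
\item $a$ normalizes no non-trivial unipotent subgroup of $\Delta$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\real^d=\bigoplus V_\lambda$, where $V_\lambda$ is $a$-invariant and the eigenvalues of $a$ on it have modulus $e^\lambda$. There are at least two summands. Let $\pi_\lambda$ be the projections, and let $\pi_+,\pi_-$ be those for the largest and smallest indices $\lambda_+,\lambda_-$.

Suppose $\Sigma=\Sigma a$ is a divergent set of block-diagonal matrices. For $g\in\Sigma$, the block of $ga^n$ of largest norm changes as $n$ runs through $\ints$. Where it changes, the two largest blocks have comparable norms, so $\frac{\sigma_1}{\sigma_2}(ga^n)$ is bounded independently of $g$. Therefore
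\begin{equation}\label{eq:block}
\Sigma\subset K\langle a\rangle\quad\text{for some compact set }K\subset\GL(d,\real).
\end{equation}
Taking $\Sigma$ to be the centralizer proves (i).

Suppose (ii) fails. The logarithms of the central elements of the unipotent subgroup form an $\Ad(a)$-invariant lattice in a non-zero vector space $\mathfrak n$ of commuting nilpotent matrices. In particular $\exp(\mathfrak n)\langle a\rangle$ is divergent. The space $\mathfrak n$ is a sum of weight spaces, where $N$ has weight $\alpha$ if $NV_\lambda\subset V_{\lambda+\alpha}$ for all $\lambda$.

If some $N\neq0$ had weight zero, \eqref{eq:block} would give $e^{sN}\in Ka^{n(s)}$ for all $s\in\real$. The determinant on $V_{\lambda_+}$ would bound $n(s)$, whereas $e^{sN}$ is unbounded. So zero is not a weight. As $\Ad(a)$ has determinant $\pm1$ on $\mathfrak n$, there are non-zero $N,N'\in\mathfrak n$ of weights $\alpha>0$ and $\alpha'<0$.

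{\bf Step 1: $\pi_+e^N\pi_-\neq0$.} The set $J=\{(\kappa,\lambda):\pi_\kappa e^N\pi_\lambda\neq0\}$ contains $(\lambda_+,\lambda_+)$ and $(\lambda_-,\lambda_-)$. Suppose it does not contain $(\lambda_+,\lambda_-)$. Then for some $x,y>0$ the function $x\kappa-y\lambda$ has at least two maximizers in $J$. Distinct maximizers differ in both coordinates.

Fix a small $\delta>0$ and let $\tau\to\infty$. Put $s=e^{\alpha x\tau}$, and consider integers $n=\tau(x-y)+m$ with $|m|\leq\delta\tau$. For $(\kappa,\lambda)\in J$,
\[ \log\|\pi_\kappa e^{sN}a^n\pi_\lambda\|=\tau(x\kappa-y\lambda)+m\lambda+O(\log\tau). \]
So the blocks which are not maximizers are negligible, and the largest block is different at the two ends of the range of $n$. For some $n$, therefore, two maximizing blocks have norm comparable to $\|e^{sN}a^n\|$. The maximizing blocks lie in distinct rows and columns, so $\frac{\sigma_1}{\sigma_2}(e^{sN}a^n)$ stays bounded. But these matrices are unbounded: otherwise their eigenvalues would bound $n$, and then $s$ would be bounded. This contradicts divergence.

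{\bf Step 2.} The matrix $L=\lim_{s\to+\infty}e^{sN}/\|e^{sN}\|$ has rank one. The block $(\lambda_+,\lambda_-)$ has the highest possible degree in $s$, so $\pi_+L\pi_-\neq0$ by Step 1. For each $s$ choose $s'$ with $\|e^{sN}e^{s'N'}\|=2\|e^{sN}\|$, and let $L'$ be a subsequential limit of $e^{sN}e^{s'N'}/\|e^{sN}\|$. It has rank one and norm $2$.

Since $N$ and $N'$ commute and $\pi_+N'=0=N'\pi_-$, we have $\pi_+L'=\pi_+L\neq0$ and $L'\pi_-=L\pi_-\neq0$. For matrices of rank one this forces $L'=L$, although $\|L\|=1$. This contradiction proves (ii).
\end{proof}

Fix a neat normal subgroup $\Delta_0$ of finite index in $\Delta$. It is torsion-free. Each of its cyclic subgroups, and hence each of its subgroups, has connected Zariski closure in $\GL(d,\complex)$.

\begin{prop}\label{prop:nilp}
Every non-trivial virtually solvable subgroup of $\Delta_0$ is finitely generated and nilpotent, has nilpotent normalizer in $\Delta_0$, and lies in a unique maximal nilpotent subgroup of $\Delta_0$.
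\end{prop}
\begin{proof}
Let $I$ be such a subgroup. By connectedness it is triangularizable over $\complex$, and so it is finitely generated by (F2). If $I$ is weakly unipotent, it is nilpotent by (F1) and connectedness. Otherwise its commutator subgroup, being unipotent, is trivial by Lemma \ref{lem:loxo}(ii). The union of a chain of such subgroups is solvable of derived length at most $d$, hence finitely generated. So nilpotent subgroups of $\Delta_0$ satisfy the ascending chain condition.

Let $M$ be the normalizer of $I$. If $M$ is weakly unipotent, (F1) applies. Otherwise choose $a\in M$ which is not weakly unipotent. The group $\langle I,a\rangle$ is solvable, hence abelian by the previous paragraph. By Lemma \ref{lem:loxo}(i), $I$ is infinite cyclic and commensurable with $\langle a\rangle$. The same lemma, applied to a generator of $I$, shows that $M$ is virtually cyclic. In both cases $M$ is nilpotent.

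Uniqueness follows by a standard argument from finite group theory. Suppose that distinct maximal nilpotent subgroups $Q_1,Q_2$ intersect non-trivially, and choose them with $I=Q_1\cap Q_2$ maximal. The normalizer of $I$ lies in a maximal nilpotent subgroup $Q_3$. A proper subgroup of a nilpotent group is properly contained in its normalizer, so $Q_3\cap Q_i\supsetneq I$ for $i=1,2$. Hence $Q_1=Q_3=Q_2$, a contradiction.
\end{proof}

\begin{cor}\label{cor:E}
Every infinite virtually solvable subgroup $P\leq\Gamma$ lies in a unique maximal virtually solvable subgroup $E(P)$, and $E(P)$ is finitely generated and virtually nilpotent. If $\{P\}$ is almost malnormal, then $E(P)=P$.
\end{cor}
\begin{proof}
Let $Q$ be the maximal nilpotent subgroup of $\Delta_0$ containing $\rho(P)\cap\Delta_0$, and let $E(P)$ consist of the $\gamma$ for which $\rho(\gamma)$ normalizes $Q$. By Proposition \ref{prop:nilp}, $\rho(E(P))\cap\Delta_0=Q$. Since $\ker\rho$ is finite, $E(P)$ is finitely generated and virtually nilpotent. If $P'\supset P$ is virtually solvable, then $\rho(P')$ normalizes $\rho(P')\cap\Delta_0$, and hence the unique maximal nilpotent subgroup containing it, which is $Q$. So $P'\leq E(P)$.

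Let $Z$ be the center of a torsion-free nilpotent normal subgroup of finite index in $E(P)$. It is infinite and normal in $E(P)$, and it centralizes an infinite subgroup of $P$. Almost malnormality gives first $Z\leq P$ and then $E(P)\leq P$.
\end{proof}

\section{Averaging along peripheral subgroups}\label{sec:avg}

From here until \S\ref{sub:summary} we assume that
\begin{equation}\tag{$*$}\label{eq:standing}
\text{\it each $P\in\Pc$ is maximal virtually solvable, and no two are conjugate.}
\end{equation}

Each $P\in\Pc$ is virtually nilpotent, so it has an element $z_P$ of infinite order whose conjugacy class in $P$ is finite. Write $\rho(z_P)=kb$ for the real Jordan decomposition, in which $k$ and $b$ commute, $k$ is semisimple with eigenvalues of modulus one, and $b$ has positive real eigenvalues. After passing to a power, $\rho(z_P)\in\Delta_0$ and the closure $\torus$ of $\langle k\rangle$ is connected.

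For each peripheral coset $H=gP$ choose a representative $g$, and put $z_H=gz_Pg^{-1}$. There is then a constant $C_z$ such that
\begin{equation}\label{eq:shift}
|y^{-1}z_Hy|\leq C_z\qquad\text{for all $H$ and all $y\in H$.}
\end{equation}
By \eqref{eq:standing} and the construction of $E(P)$, the elements $\rho(z_H)$ for different cosets $H$ lie in different maximal nilpotent subgroups of $\Delta_0$.

Given an integer $T\geq1$, define an operator of norm at most one on $\ell^p(\Gamma)$ by
\[ (A_H\varphi)(g)=\frac1T\sum_{t=1}^T\varphi(gz_H^t). \]
This section is devoted to the following estimate. It is essential that $T$ does not depend on the cosets.

\begin{prop}\label{prop:avg}
Given $p\in[2,\infty)$ and $\delta>0$, there is $T$ such that $\|A_{H_1}A_{H_2}\|\leq\delta$ on $\ell^p(\Gamma)$ for all distinct peripheral cosets $H_1,H_2$.
\end{prop}

Let $\mathcal Z\subset\GL(d,\real)^2$ be the set of all simultaneous conjugates of the pairs $(\rho(z_{H_1}),\rho(z_{H_2}))$ with $H_1\neq H_2$. Let $\Fc$ be the variety of complete flags in $\real^d$.

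\subsection{Limits of pairs}

\begin{lem}\label{lem:zass}
If $(\zeta_1,\zeta_2)\in\overline{\mathcal Z}$, then the commutators $[\zeta_1^m,\zeta_2^m]$, $m\geq1$, stay outside some neighborhood of the identity.
\end{lem}
\begin{proof}
Let $(z_1,z_2)\in\mathcal Z$ and $c=[z_1^m,z_2^m]$. We work in the appropriate conjugate of $\Delta_0$ and use Proposition \ref{prop:nilp}. First, $c\neq\id$, since $z_1^m$ and $z_2^m$ lie in no common nilpotent subgroup. If $c$, $z_1cz_1^{-1}$ and $z_2cz_2^{-1}$ were all in $\mathcal O$, they would lie in one maximal nilpotent subgroup. Then $z_1$ and $z_2$ would both normalize that subgroup, and so both belong to it, which is false. So these three matrices are not all in $\mathcal O$. For each $m$ this is a closed condition on the pair, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:singular}
Let $(\zeta_1,\zeta_2)\in\overline{\mathcal Z}$, and let $\nu_i$ be a $\zeta_i$-invariant probability measure on $\Fc$. Then $\nu_1$ and $\nu_2$ are mutually singular.
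\end{lem}
\begin{proof}
Write $\zeta_i=k_ib_i$ as above. Since $\zeta_i$ has the same eigenvalues as some $\rho(z_P)$, the closure $\torus_i$ of $\langle k_i\rangle$ is connected. The eigenvalues of $b_i$ are positive, so every forward orbit of $b_i$ in $\Fc$ converges to a fixed point. Hence orbits of $\zeta_i$ accumulate only on the fixed set of $b_i$. By Poincar\'e recurrence $\nu_i$ is supported on that set, and so it is $\torus_i$-invariant.

Suppose that $\nu=\min(\nu_1,\nu_2)$ is non-zero, and choose a minimal real algebraic subset $Y\subset\Fc$ with $\nu(Y)>0$. Both $b_1$ and $b_2$ fix $Y$ pointwise. The set $Y_i=\{F:\torus_iF\subset Y\}$ is algebraic. For $F\notin Y_i$, the set of $k\in\torus_i$ with $kF\in Y$ is a proper analytic subset, so it has Haar measure zero. By Fubini's theorem $\nu_i(Y\smallsetminus Y_i)=0$, and minimality gives $Y=Y_i$.

Thus $Y$ is invariant under the group $G=\langle\torus_1,\torus_2,b_1,b_2\rangle$. The kernel $G'$ of the action on $Y$ is a normal subgroup which contains $b_1,b_2$ and fixes a flag. Take a composition series of the $G$-module $\real^d$. On each factor $G'$ has a common eigenvector, and $G$ permutes the finitely many common eigenspaces. The connected groups $\torus_i$ and the elements $b_i$ preserve each of them. So $G'$ acts on each factor by scalars.

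Let $g\mapsto\bar g$ be the block-diagonal part with respect to a splitting of this series. This homomorphism is a limit of conjugations, so $(\bar\zeta_1,\bar\zeta_2)\in\overline{\mathcal Z}$. But $[\bar\zeta_1^m,\bar\zeta_2^m]=[\bar k_1^m,\bar k_2^m]$ comes arbitrarily close to the identity, by recurrence in $\torus_1\times\torus_2$. This contradicts Lemma \ref{lem:zass}.
\end{proof}

\subsection{Ping-pong on average}

\begin{lem}\label{lem:pingpong}
For every $\eta>0$ there is $T$ with the following property. For each $(z_1,z_2)\in\mathcal Z$ there is a function $f:\Fc\to[0,1]$ such that
\begin{equation}\label{eq:pingpong}
\frac1T\sum_{t=1}^Tf(z_1^tF)\leq\eta\quad\text{and}\quad\frac1T\sum_{t=1}^T(1-f)(z_2^tF)\leq\eta\qquad\text{for all }F\in\Fc.
\end{equation}
\end{lem}
\begin{proof}
The existence of $f$ is unaffected by conjugating the pair. Also, \eqref{eq:pingpong} implies the same bounds for any $T$ consecutive exponents, and hence for all multiples of $T$. If the lemma is false, there are pairs $(z_{1,n},z_{2,n})$ for which it fails with $T=n!$. It is enough to find a single $T$ which works for infinitely many of these pairs.

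We first choose logarithms. With $\rho(z_P)=kb$ as before, put $L_P=L'+\log b$, where $L'$ is a logarithm of $k$ in the Lie algebra of $\torus$. Let $\theta$ be the representation of $\GL(d,\real)$ on $\bigotimes_{j=1}^{d-1}\bigwedge^j\real^d$, and let $q$ be its dimension. The eigenvalues of $d\theta(L_P)$ have the form $d\chi(L')+r$, with $r$ real and $\chi$ a character of $\torus$. For $m\geq1$ the element $k^m$ generates a dense subgroup of $\torus$, so $x\mapsto e^{mx}$ is injective on these eigenvalues. Consequently
\begin{equation}\label{eq:poly}
d\theta(L_P)\text{ is a polynomial in }\theta(\rho(z_P))^m,\text{ for each }m\geq1.
\end{equation}

Passing to a subsequence, we may write $z_{i,n}=\exp L_{i,n}$, where $L_{i,n}$ is conjugate to $L_{P_i}$ and $P_i$ does not depend on $n$. Conjugate each pair so that $\Lambda_n=\max_i\|L_{i,n}\|$ is within $1$ of its infimum over all simultaneous conjugates. After passing to a further subsequence, one of two cases occurs.

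{\bf Case 1: $\Lambda_n$ is bounded.} We may assume that the pairs converge to some $(\zeta_1,\zeta_2)\in\overline{\mathcal Z}$. By Lemma \ref{lem:singular}, for any $\zeta_i$-invariant probability measures $\nu_i$,
\[ \inf_f\ \bigl(\nu_1(f)+\nu_2(1-f)\bigr)=0, \]
where $f$ ranges over continuous functions $\Fc\to[0,1]$. The pairs $(\nu_1,\nu_2)$ form a compact convex set, and the expression is affine in each variable. By the minimax theorem, a single continuous $f$ makes it smaller than $\eta/2$ for all $(\nu_1,\nu_2)$.

Limits of averages along longer and longer orbit segments are invariant measures. So for some $T$, the averages in \eqref{eq:pingpong} for $(\zeta_1,\zeta_2)$ are at most $\eta/2$ for all $F$. By continuity, this $T$ and this $f$ work for all large $n$.

{\bf Case 2: $\Lambda_n\to\infty$.} We may assume that $L_{i,n}/\Lambda_n$ converges to a matrix $N_i$, which is nilpotent. The matrices $N_1,N_2$ have no common invariant flag. Otherwise they would be simultaneously strictly triangular, so some conjugation would bring both norms below $\frac12$. For large $n$ it would bring $\max_i\|L_{i,n}\|$ below $\Lambda_n/2$, contrary to our normalization.

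For $F\in\Fc$, let $w_F$ be a unit vector on the line representing $F$ in the space of $\theta$. If $d\theta(N_i)w_F=0$, then $N_i$ preserves $F$. By compactness there is therefore $c>0$ such that, for large $n$, the two sets
\[ B_{i,n}=\{F\in\Fc:\|d\theta(L_{i,n})w_F\|\geq c\Lambda_n\}\qquad(i=1,2) \]
cover $\Fc$.

Fix $m\geq1$. We claim that for large $n$, no flag $F$ satisfies $z_{i,n}^{jm}F\in B_{i,n}$ for all $0\leq j<q$. Put $w_j=\theta(z_{i,n})^{jm}w_F$. By \eqref{eq:poly} and the Cayley--Hamilton theorem,
\[ d\theta(L_{i,n})w_j=\sum_{l=0}^{q-1}c_{jl}w_l\qquad(0\leq j<q), \]
with coefficients which depend on $m$ and $i$, but not on $n$ or $F$. Taking the $j$ for which $\|w_j\|$ is largest, we would get $c\Lambda_n\leq\sum_l|c_{jl}|$. This proves the claim.

By Szemer\'edi's theorem \cite{Sze}, there is $T$ such that every subset of $\{1,\dots,T\}$ with more than $\eta T$ elements contains an arithmetic progression of length $q$. Apply the claim to all $m\leq T$. For large $n$, the indicator function of $B_{1,n}$ then satisfies \eqref{eq:pingpong}.
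\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:avg}]
Apply Lemma \ref{lem:pingpong} with $2\eta^{1/p}\leq\min(\delta,1)$ to the pair $(\rho(z_{H_1}),\rho(z_{H_2}))$. Fix a flag $F_0$, and let $M$ be multiplication by the function $g\mapsto f(\rho(g)^{-1}F_0)$ on $\Gamma$. By \eqref{eq:pingpong}, the operator $A_{H_1}M$ has norm at most $\eta$ on $\ell^\infty$, and $(1-M)A_{H_2}$ has norm at most $\eta$ on $\ell^1$. Both have norm at most one on both spaces. By interpolation,
\[ \|A_{H_1}A_{H_2}\|\leq\|A_{H_1}M\|+\|(1-M)A_{H_2}\|\leq\eta^{1-1/p}+\eta^{1/p}\leq\delta \]
on $\ell^p(\Gamma)$.
\end{proof}

\section{Cross-ratios}\label{sec:cross}

Put $D(\gamma)=\log\frac{\sigma_1}{\sigma_d}(\rho(\gamma))=\log\|\rho(\gamma)\|+\log\|\rho(\gamma)^{-1}\|$. Then $D(x,y)=D(x^{-1}y)$ is a left-invariant pseudometric on $\Gamma$.

\begin{defn}
The {\bf cross-ratio} of two ordered pairs $e=(x,x')$ and $e'=(y,y')$ of elements of $\Gamma$ is
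\[ [e,e']=D(x,y')+D(x',y)-D(x,y)-D(x',y'). \]
We write $\langle e,e'\rangle$ for the function $g\mapsto[e,ge']$ on $\Gamma$.
\end{defn}

The cross-ratio is symmetric and $\Gamma$-invariant. It is also additive under concatenation: $[e,(y,y'')]=[e,(y,y')]+[e,(y',y'')]$.

A {\bf step} is either an oriented edge of the Cayley graph or a {\bf jump}, by which we mean an ordered pair of distinct points $x,x'$ in a specified peripheral coset $H$. The {\bf size} of an edge is $1$, and the size of a jump is $d_H(x,x')$.

\begin{lem}\label{lem:decay}
There are constants $C',R\geq1$ with the following properties. Let $e,e'$ be steps whose initial points are at cusped distance $r$.
\begin{enumerate}[(a)]
\item If both are edges, then $|[e,e']|\leq C'e^{-\mu r}$.
\item If both have size at most $W$, where $W\geq2$, and $r\geq R\log_2W$, then $|[e,e']|\leq e^{-\mu r/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
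For fixed invertible matrices $B,B'$, consider the function
\[ A\mapsto\log\|AB'\|+\log\|BA\|-\log\|A\|-\log\|BAB'\|. \]
It is scale-invariant, is Lipschitz on matrices of norm one, and vanishes on matrices of rank one. It is therefore $O(\frac{\sigma_2}{\sigma_1}(A))$. The cross-ratio of two edges starting at $x$ and $y$ is a sum of two such expressions, with $A=\rho(x^{-1}y)^{\pm1}$ and $B,B'\in\rho(S)$. So (a) follows from \Dm.

A step of size at most $W$ is a concatenation of at most $W$ edges. By \eqref{eq:horo}, they can be taken within cusped distance $O(\log W)$ of its initial point. Hence $|[e,e']|\leq W^{O(1)}e^{-\mu r}$, which gives (b).
\end{proof}

Fix $p\geq\max(2,4\beta/\mu)$, with $\beta$ as in Lemma \ref{lem:cusped}(a), so that
\begin{equation}\label{eq:sum}
\sum_{g\in\Gamma}e^{-p\mu|g|_c/2}<\infty.
\end{equation}
From now on, norms of functions on $\Gamma$ are $\ell^p$ norms. The number $\|\langle e,e'\rangle\|$ is unchanged when either pair is translated. It is symmetric in $e$ and $e'$, since $\langle e,e'\rangle(g)=\langle e',e\rangle(g^{-1})$.

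Let $m(e)$ be the maximum of $\|\langle e,e'\rangle\|$ over all edges $e'$. By Lemma \ref{lem:decay}(a) and \eqref{eq:sum}, there is a constant $C_0$ with $m(e)\leq C_0$ for all edges $e$. Additivity gives
\begin{equation}\label{eq:m}
\|\langle e,(y,y')\rangle\|\leq|y^{-1}y'|\,m(e)\qquad\text{and}\qquad m((x,x'))\leq C_0|x^{-1}x'|.
\end{equation}

\begin{lem}\label{lem:lower}
There are $\alpha,c_0>0$ such that every jump $e=(x,x')$ of sufficiently large size $w$ satisfies
\[ \|\langle e,e\rangle\|\geq w^\alpha\qquad\text{and}\qquad d_c(x,x')\geq c_0\log_2w. \]
\end{lem}
\begin{proof}
We may assume that $e=(\id,u)$, with $u\in P\in\Pc$. Put $z=z_P$ and $Q=\rho(P)\cap\Delta_0$. We claim that there is $\alpha'>0$ such that, for large $w$,
\begin{equation}\label{eq:quarter}
D(u)\geq1,\qquad D(z^t)\leq\tfrac14D(u),\qquad D(u^{-1}z^tu)\leq\tfrac14D(u)\qquad(1\leq t\leq w^{\alpha'}).
\end{equation}
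Recall that $u^{-1}zu$ ranges over a finite set. If $Q$ is not weakly unipotent, then it is abelian, as in the proof of Proposition \ref{prop:nilp}, and so it is cyclic by Lemma \ref{lem:loxo}(i). In this case $D$ grows linearly on $P$, and we can take $\alpha'=\frac12$.

Suppose that $Q$ is weakly unipotent. Then $D(z^t)$ and $D(u^{-1}z^tu)$ are $O(\log2t)$. The Zariski closure of $Q$ is connected and nilpotent, so taking unipotent parts is a homomorphism $g\mapsto g_u$ on $Q$, and the semisimple parts commute. The latter lie in a compact group. So $g\mapsto g_u$ embeds $Q$ as a discrete subgroup of a unipotent group, and the image is cocompact in its real Zariski closure. Comparing with a left-invariant Riemannian metric on that closure, the word-length of $g$ in $Q$ is $O(1+\|\log g_u\|)=O(\|g\|^d)$. Hence $D(u)\geq\frac1d\log w-O(1)$, and \eqref{eq:quarter} holds for small $\alpha'$.

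For $t$ as in \eqref{eq:quarter}, the triangle inequality gives
\[ [e,z^te]=D(\id,z^tu)+D(u,z^t)-D(z^t)-D(u^{-1}z^tu)\geq D(u)\geq1. \]
So $\|\langle e,e\rangle\|^p\geq\lfloor w^{\alpha'}\rfloor$, which proves the first inequality. The second follows from it, because $\|\langle e,e\rangle\|\leq C_0|u|^2\leq C_04^{|u|_c}$ by \eqref{eq:m} and \eqref{eq:exp}.
\end{proof}

\section{Almost domination implies relative hyperbolicity}\label{sec:main}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\Pc$ be a finite collection of infinite, finitely-generated, virtually solvable subgroups of a finitely-generated group $\Gamma$, and let $\rho:\Gamma\to\GL(d,\real)$ satisfy \Dm. Then the groups $E(P)$, $P\in\Pc$, are virtually nilpotent, and $\Gamma$ is hyperbolic relative to a set of representatives of their conjugacy classes. The group $\Gamma$ is hyperbolic relative to $\Pc$ if and only if $\Pc$ is almost malnormal.
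\end{thm}

In the next two subsections we continue to assume \eqref{eq:standing}. We first rule out certain closed sequences of steps, and then extract such a sequence from any bi-Lipschitz cycle which meets a peripheral coset in distant points.

\subsection{Polygons with a large jump}

A {\bf polygon} is a finite cyclic sequence of steps $e_j=(y_j,y_{j+1})$.

\begin{prop}\label{prop:polygon}
Let $W$ be sufficiently large, and put $\ell=\log_2W$. There is no polygon such that
\begin{enumerate}[(i)]
\item all steps have size at most $W$, and $e_0$ is a jump of size at least $\sqrt W$;
\item the jumps lie in pairwise distinct peripheral cosets;
\item for all $x\in\Gamma$ and $r\geq0$,
\[ \sum_{j:\ d_c(x,y_j)\leq r}d_c(y_j,y_{j+1})\leq72(r+\ell). \]
\end{enumerate}
\end{prop}
\begin{proof}
We fix constants, none of which depends on $W$. With $R,\alpha,c_0$ as in \S\ref{sec:cross}, put
\[ \eps=\frac{\alpha}{20},\qquad B=72(4R+1),\qquad k=\frac{B}{c_0\eps}. \]
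Let $T$ be given by Proposition \ref{prop:avg} with $\delta=\frac1{2k}$, and put $C_2=2C_zT$.

Suppose that such a polygon exists. Call a step {\bf long} if its size exceeds $W^\eps$, and {\bf short} otherwise. A long step $e_j$ is a jump in some coset $H_j$, and we write $z_j=z_{H_j}$ and $A_j=A_{H_j}$. We will show that for every step $e$ of size at most $W$, not necessarily in the polygon,
\begin{equation}\label{eq:key}
\max_j\|\langle e,e_j\rangle\|\leq W^{2\eps}(m(e)+1).
\end{equation}
This suffices. Applied to all edges $e$, it gives $m(e_0)\leq W^{2\eps}(C_0+1)$, by symmetry. Applied to $e=e_0$, it then gives $\|\langle e_0,e_0\rangle\|\leq W^{5\eps}=W^{\alpha/4}$. But $\|\langle e_0,e_0\rangle\|\geq W^{\alpha/2}$ by Lemma \ref{lem:lower}.

To prove \eqref{eq:key}, write $\varphi_j=\langle e,e_j\rangle$ and $m=m(e)$. Since the polygon is closed,
\begin{equation}\label{eq:closed}
\sum_j\varphi_j=0.
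\end{equation}
If $e_j$ is short, then $\|\varphi_j\|\leq W^\eps m$ by \eqref{eq:m}. So we may assume that $M=\max_j\|\varphi_j\|$ is attained at a long step $e_i$. For any long step $e_j$,
\[ \varphi_j(gz_j^t)-\varphi_j(g)=\langle e,(y_{j+1},z_j^ty_{j+1})\rangle(g)-\langle e,(y_j,z_j^ty_j)\rangle(g). \]
Hence, by \eqref{eq:shift} and \eqref{eq:m},
\begin{equation}\label{eq:almostinv}
\|A_j\varphi_j-\varphi_j\|\leq C_2m.
\end{equation}

Let $x$ be the initial point of $e$, and put $\Omega=\{g\in\Gamma:d_c(x,gy_i)\leq R\ell\}$. Write $\|\cdot\|_\Omega$ for the norm of the restriction to $\Omega$. By Lemma \ref{lem:decay}(b) and \eqref{eq:sum}, the restriction of $\varphi_i$ to the complement of $\Omega$ has norm at most $1$ when $W$ is large. Using \eqref{eq:almostinv} and then \eqref{eq:closed}, we obtain
\begin{equation}\label{eq:M}
M\leq1+C_2m+\|A_i\varphi_i\|_\Omega\leq1+C_2m+\sum_{j\neq i}\|A_i\varphi_j\|_\Omega.
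\end{equation}
We split the last sum into three parts, according to $r_j=d_c(y_i,y_j)$.

{\bf Steps with $r_j>4R\ell$.} For $g\in\Omega$ and $1\leq t\leq T$ we have $d_c(x,gz_i^ty_i)\leq R\ell+C_zT\leq2R\ell$. So $d_c(x,gz_i^ty_j)\geq r_j/2\geq R\ell$, and Lemma \ref{lem:decay}(b) gives $|A_i\varphi_j|\leq e^{-\mu r_j/4}$ on $\Omega$. Also $(\#\Omega)^{1/p}\leq e^{\beta R\ell/p}\leq e^{\mu R\ell/4}$. By (iii), these steps contribute at most
\[ e^{\mu R\ell/4}\sum_{r>4R\ell}72(r+\ell)e^{-\mu r/4}, \]
which is at most $1$ for large $W$.

{\bf Short steps with $r_j\leq4R\ell$.} By (iii) there are at most $B\ell$ of these. They contribute at most $B\ell W^\eps m$.

{\bf Long steps with $r_j\leq4R\ell$.} Each has cusped length at least $c_0\eps\ell$ by Lemma \ref{lem:lower}, so by (iii) there are at most $k$ of them. For $j\neq i$ we have $H_j\neq H_i$ by (ii). The choice of $T$ and \eqref{eq:almostinv} give
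\[ \|A_i\varphi_j\|\leq\|A_iA_j\varphi_j\|+\|\varphi_j-A_j\varphi_j\|\leq\frac M{2k}+C_2m. \]

Substituting the three bounds into \eqref{eq:M} yields
\[ M\leq2+(k+1)C_2m+B\ell W^\eps m+\frac M2. \]
As $M$ is finite by \eqref{eq:m}, this implies \eqref{eq:key} for large $W$.
\end{proof}

\subsection{Bi-Lipschitz cycles}

Let $\Cc$ be an 18-bi-Lipschitz cycle in $X$, and let $Y$ be the set of its vertices which lie in $\Gamma$. Any ball of radius $r$ in $X$ meets $\Cc$ inside an arc of length at most $72r$. In this subsection, ``bounded'' means bounded independently of $\Cc$.

\begin{lem}\label{lem:cosets}
The $d_H$-diameter of $Y\cap H$ is bounded, uniformly over all peripheral cosets $H$.
\end{lem}
\begin{proof}
Let $W$ be the largest of these diameters, attained for the coset $H$, and put $\ell=\log_2W$. Suppose that $W$ is large. The points of $Y\cap H$ cut $\Cc$ into arcs. Each arc either lies in the horoball over $H$ or meets it only at its endpoints. We call arcs of the second kind {\bf outer}.

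{\bf Case 1: some outer arc has endpoints at $d_H$-distance at least $\sqrt W$.} Orient this arc from $y_1$ to $y_0$, and let $e_0=(y_0,y_1)$ be the corresponding jump in $H$. We construct further steps along the arc until we reach $y_0$. Suppose $y_j$ has been chosen. If some later vertex of the arc shares with $y_j$ a peripheral coset other than $H$, let $y_{j+1}$ be the last such vertex, and let $e_j$ be the jump in such a coset. Otherwise no excursion starts at $y_j$, so the next edge of the arc is a Cayley edge, and we take it as $e_j$.

The resulting polygon satisfies (i) of Proposition \ref{prop:polygon}, by the definition of $W$. It satisfies (ii), because after a jump $e_j$ with $j\geq1$ the arc never returns to the coset of that jump.

For (iii), note that each step has cusped length at most $3\ell$, by \eqref{eq:horo}. The steps $e_j$ with $j\geq1$ span subarcs of $\Cc$ with disjoint interiors. Among those starting in a given ball of radius $r$, all but at most one span subarcs of a single arc of length at most $72r$. Allowing for this exception and for $e_0$, the sum in (iii) is at most $72r+6\ell$. This contradicts Proposition \ref{prop:polygon}.

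{\bf Case 2: there is no such outer arc.} Put $h=\lceil\ell/2\rceil$, and choose $y,y'\in Y\cap H$ with $d_H(y,y')=W$. Travel from $y$ along either arc of $\Cc$ towards $y'$, counting each edge of the horoball over $H$ and each whole outer arc as one move. Stop on first reaching either $y'$ or depth $h$ in this horoball, and let $n$ be the number of moves made.

Each move changes the $H$-coordinate by at most $2^h$. By \eqref{eq:horo}, the $n$ distinct vertices reached lie within distance $3h+2\log_2(1+n)+3$ of $y$. Hence
\[ n\leq72\bigl(3h+2\log_2(1+n)+3\bigr)+1, \]
and so $n=O(\ell)$. For large $W$ this gives $n2^h<W$, so we stopped at depth $h$ and not at $y'$.

The two directions thus give two vertices of depth $h$ whose $H$-coordinates are at distance $O(\ell2^h)$. By \eqref{eq:horo}, their distance in $X$ is $O(\log\ell)$. But each arc of $\Cc$ between them passes through $y$ or $y'$, and so has length at least $2h\geq\ell$. For large $W$ this contradicts the bi-Lipschitz property.
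\end{proof}

\begin{prop}\label{prop:cycles}
The length of $\Cc$ is bounded.
\end{prop}
\begin{proof}
We first bound $n=\#Y$. Suppose $n\geq2$, and list $Y$ in cyclic order as $y_0,\dots,y_{n-1}$. By Lemma \ref{lem:cosets}, the pairs $e_i=(y_i,y_{i+1})$ are steps of bounded size. If $i$ and $j$ are at distance $r$ in $\ints/n\ints$, then $d_c(y_i,y_j)\geq r/18$. So Lemma \ref{lem:decay}(a) and additivity give $|[e_i,e_j]|\leq C_3e^{-\mu r/18}$, with $C_3$ independent of $\Cc$.

Put $a=\lfloor n/2\rfloor$. At most $2r$ pairs $(i,j)$ with $0\leq i<a\leq j<n$ are at distance $r$. Therefore
\[ 2D(y_0,y_a)=-[(y_0,y_a),(y_a,y_0)]=-\sum_{0\leq i<a\leq j<n}[e_i,e_j]\leq C_3\sum_{r\geq1}2re^{-\mu r/18}. \]
On the other hand, \Dm\ gives $D(y_0,y_a)\geq\mu a/18+\log C$. So $n$ is bounded.

It follows that $Y$ has bounded diameter, and so lies in an arc of $\Cc$ of bounded length. If $\Cc$ is long, then either it lies in one horoball, or it consists of one excursion and an arc of bounded length. In the second case, Lemma \ref{lem:cosets} lets us replace that arc by a path of bounded length in the coset of the excursion.

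In both cases we obtain a loop in a single horoball. The path metric of the horoball dominates $d_c$, so this loop is a quasi-isometrically embedded circle in the horoball, with uniform constants. Horoballs are hyperbolic, so its length is bounded.
\end{proof}

\subsection{Conclusion of the argument}\label{sub:summary}

We now drop the assumption \eqref{eq:standing}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:E}, the groups $E(P)$ are finitely generated and virtually nilpotent. Let $\Pc'$ be a set of representatives of their conjugacy classes. It satisfies \eqref{eq:standing}, and $\rho$ satisfies \Dm\ relative to $\Pc'$ by Lemma \ref{lem:cusped}(b). By Proposition \ref{prop:cycles} and Theorem \ref{thm:HM}, the cusped space of $(\Gamma,\Pc')$ is hyperbolic.

If $\Pc$ is almost malnormal, then its members are pairwise non-conjugate and $E(P)=P$ by Corollary \ref{cor:E}. So we may take $\Pc'=\Pc$. Conversely, relative hyperbolicity implies almost malnormality.
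\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zhu}]
By (F1) and the finiteness of the kernel, it is enough to show that each $\rho(P)$ is weakly unipotent once determinants are normalized. Let $\eta\in P$. By \eqref{eq:horo}, $|\eta^{\pm n}|_c=O(\log n)$ as $n\to\infty$. So under upper domination, both $\rho(\eta)$ and its inverse have spectral radius at most one, as required.

If the normalized matrix $a=\rho(\eta)$ is not weakly unipotent, then the longest axes for $a^n$ accumulate in $V_{\lambda_+}$ as $n\to+\infty$, and in $V_{\lambda_-}$ as $n\to-\infty$, in the notation of Lemma \ref{lem:loxo}. This is excluded by unique limits.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:log}]
Let $\Pc$ consist of the infinite groups among the $\langle s\rangle$, $s\in S$. By \eqref{eq:horo}, $|s^n|_c=O(\log(1+|n|))$ for all $s\in S$. So the hypothesis implies \Dm, and Theorem \ref{thm:main} applies. A group which is hyperbolic relative to finitely presented subgroups is finitely presented \cite{Osin}.
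\end{proof}

\begin{rmk}
Applying these results to $\bigwedge^k\rho$ gives the corresponding statements for the gap $\frac{\sigma_k}{\sigma_{k+1}}$. Likewise they hold for representations into a semisimple Lie group with a chosen parabolic subgroup, where \Dm\ is defined through a Pl\"ucker representation as in \cite{Zhu}, \S10.
\end{rmk}

\section{An example}\label{sec:eg}

We end by showing that the hypotheses we have removed are not all consequences of the remaining ones. In particular, the limit maps of \cite{Zhu}, Theorem 1.2, need not exist in the setting of Theorem \ref{thm:intro}. Other non-semisimple examples appear in \cite{ZZ}, \S1.2.

\begin{eg}\label{eg:affine}
Let $\Gamma$ be free on $s$ and $s'$, let $\Pc=\{\langle s\rangle,\langle s'\rangle\}$, and define $\rho:\Gamma\to\SL(3,\real)$ by
\[ \rho(s)=\begin{pmatrix}1&3&0\\0&1&1\\0&0&1\end{pmatrix},\qquad\rho(s')=\begin{pmatrix}1&0&1\\3&1&0\\0&0&1\end{pmatrix}. \]
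Both matrices are regular unipotents, so upper domination and unique limits hold. The only plane preserved by $\rho(s')$ is $\real^2\times\{0\}$, and it contains the only line preserved by $\rho(s)$. So there are no transverse equivariant limit maps. We check that \Dm\ holds nevertheless.

Write $\rho(\gamma)=\left(\begin{smallmatrix}A(\gamma)&b(\gamma)\\0&1\end{smallmatrix}\right)$. Let $\gamma=s_1^{n_1}\cdots s_k^{n_k}$ be a reduced word, with the $s_i$ alternating between $s$ and $s'$. Put $a=\|A(\gamma)\|$ and $n=\max_i|n_i|$. For $j\neq0$, the matrix $A(s^j)$ maps the cone $\{|y|\geq|x|\}$ into $\{|x|\geq2|y|\}$, and multiplies the supremum norm there by at least $2|j|$. The same holds for $s'$ with the coordinates exchanged. By the usual ping-pong argument, $a\gtrsim\prod_i2|n_i|$, and $a\asymp\|A(\gamma_1)\|\|A(\gamma_2)\|$ whenever $\gamma=\gamma_1\gamma_2$ is split between two syllables. In particular $|\gamma|_c\lesssim\log2a$.

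The cocycle formula for $b$ and the bound $\|b(s_i^{n_i})\|\lesssim n_i^2$ now give
\[ \|\rho(\gamma)^{\pm1}\|\lesssim kan\lesssim an\log2a\lesssim a^3. \]
If $n\leq a^{9/10}$, then
\[ \frac{\sigma_1}{\sigma_2}(\rho(\gamma))=\frac{\|\rho(\gamma)\|^2}{\|\rho(\gamma)^{-1}\|}\gtrsim\frac{a}{n\log2a}\gtrsim a^{1/20}. \]
Otherwise $\gamma=\gamma_1s_i^{\pm n}\gamma_2$ with $\|A(\gamma_1)\|\|A(\gamma_2)\|\lesssim a^{1/10}$, and
\[ \frac{\sigma_1}{\sigma_2}(\rho(\gamma))\geq\frac{\sigma_3}{\sigma_1}(\rho(\gamma_1))\cdot\frac{\sigma_1}{\sigma_2}(\rho(s_i^{\pm n}))\cdot\frac{\sigma_3}{\sigma_1}(\rho(\gamma_2))\gtrsim n^2a^{-6/10}\geq a. \]
In both cases the gap is at least a constant times $a^{1/20}$, and \Dm\ follows.
\end{eg}

\begin{thebibliography}{EMO05}

\bibitem[BG08]{BG} E.~Breuillard and T.~Gelander, \emph{Uniform independence in linear groups}, Invent. Math. \textbf{173} (2008).

\bibitem[BPS19]{BPS} J.~Bochi, R.~Potrie and A.~Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. \textbf{21} (2019).

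\bibitem[EMO05]{EMO} A.~Eskin, S.~Mozes and H.~Oh, \emph{On uniform exponential growth for linear groups}, Invent. Math. \textbf{160} (2005).

\bibitem[Fur76]{Fur} H.~Furstenberg, \emph{A note on Borel's density theorem}, Proc. Amer. Math. Soc. \textbf{55} (1976).

\bibitem[GM08]{GM} D.~Groves and J.~F.~Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. \textbf{168} (2008).

\bibitem[HM20]{HM} D.~Hume and J.~M.~Mackay, \emph{Poorly connected groups}, Proc. Amer. Math. Soc. \textbf{148} (2020); arXiv:1904.04639.

\bibitem[Hru10]{Hru} G.~C.~Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. \textbf{10} (2010).

\bibitem[KL23]{KL} M.~Kapovich and B.~Leeb, \emph{Relativizing characterizations of Anosov subgroups, I}, with an appendix by G.~A.~Soifer, Groups Geom. Dyn. \textbf{17} (2023), 1005--1071.

\bibitem[KLP18]{KLP} M.~Kapovich, B.~Leeb and J.~Porti, \emph{A Morse lemma for quasigeodesics in symmetric spaces and euclidean buildings}, Geom. Topol. \textbf{22} (2018).

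\bibitem[Nic19]{Nica} B.~Nica, \emph{Two applications of strong hyperbolicity}, arXiv:1901.00583.

\bibitem[Osi06]{Osin} D.~Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. \textbf{179} (2006).

\bibitem[Rag72]{Rag} M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[Sze75]{Sze} E.~Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. \textbf{27} (1975).

\bibitem[Wan23]{Wang} T.~Wang, \emph{Notions of Anosov representation of relatively hyperbolic groups}, arXiv:2309.15636.

\bibitem[Wei22]{Wei} T.~Weisman, \emph{An extended definition of Anosov representation for relatively hyperbolic groups}, arXiv:2205.07183.

\bibitem[Yu05]{Yu} G.~Yu, \emph{Hyperbolic groups admit proper affine isometric actions on $\ell^p$-spaces}, Geom. Funct. Anal. \textbf{15} (2005).

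\bibitem[Zhu21]{Zhu} F.~Zhu, \emph{Relatively dominated representations}, Ann. Inst. Fourier \textbf{71} (2021), 2169--2235; arXiv:1912.13152.

\bibitem[Zhu23]{Zhu2} F.~Zhu, \emph{Relatively dominated representations from eigenvalue gaps and limit maps}, Geom. Dedicata \textbf{217} (2023); arXiv:2102.10611.

\bibitem[ZZ22]{ZZ} F.~Zhu and A.~Zimmer, \emph{Relatively Anosov representations via flows I: theory}, arXiv:2207.14737.

\end{thebibliography}

\end{document}
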